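# Convergent functional-renormalization-group approach to classical liquids: a reference-free scheme with running truncation order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functional renormalization group (FRG) for classical liquids can be written without a repulsive reference system, as a hierarchy of flow equations for cavity distribution functions. Its truncations have so far been judged by numerical tests. We give a truncation that provably converges. Connected cavity functions are discarded above an order that decreases exponentially along the flow and ends at a value $M$. If the states on the path obey a cluster condition, the truncated equations have a unique solution in infinite volume. The errors of the free energy, chemical potential, pair distribution function and structure factor are then $O(e^{-M})$. Neither the density nor the coupling is assumed small. For finite-range potentials we derive the cluster condition from strong spatial mixing. Convergence follows unconditionally for hard rods with any bounded finite-range tail, at all temperatures and all densities below close packing. It also follows for hard spheres in every dimension, up to activities well outside the disk of convergence of the Mayer series.

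## I. Introduction

Most theories of liquid structure close an exact relation between distribution functions by an approximation. Examples are the hypernetted-chain (HNC) and Percus–Yevick (PY) equations and the Kirkwood superposition approximation (KSA) [1]. These closures come without error bounds. Density expansions do have such bounds, but their convergence is established only for dilute gases [2,3].

Renormalization-group methods instead follow the liquid while its interaction is switched on. The hierarchical reference theory and related FRG formulations start from a repulsive reference fluid [4,5]. Yokota, Haruyama and Sugino removed this input by deriving a flow for the cavity distribution functions that starts from the ideal gas [6]. Closed by KSA at second order, it compared favorably with HNC and PY for hard rods with attraction. They later extended the method to three-dimensional Lennard-Jones liquids [7].

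The evidence in both works is numerical. The KSA flow depends on the path, violates the relation between the free energy and the chemical potential, and shows anomalies in the chemical potential and the structure factor at high density [6]. Keeping more equations was suggested as a remedy, but to our knowledge no truncation of this hierarchy has been shown to converge. The choice of closure is also an open issue in the quantum version of the method [8].

Rigorous approximations beyond the dilute regime have been obtained by other means. Analytic continuation of the Mayer series approximates the partition function when a neighborhood of the activity interval $[0,z]$ is free of zeros [9]. Strong spatial mixing yields Monte Carlo estimates with guaranteed accuracy for repulsive potentials [10,11]. Neither method gives a closure of the flow equations.

In this paper we construct a closure with an exponentially small error. It works at fixed density, allows attraction, and requires only that the states on the chosen path have summable correlations. Two ingredients are needed. The first is a set of connected functions for which the flow truncated at order $m$ has a Lipschitz constant proportional to $m$, even while the core grows from zero. The second is a truncation order that decreases along the flow, so that closure errors are discarded faster than they are amplified.

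Several tools are adapted from earlier work. Our connected functions are partially truncated correlation functions [12], and we handle them with a variant of Ruelle's algebraic method [2]. The running order is a nonlinear, continuous analog of analytic continuation with a shrinking number of Taylor coefficients [13]. Continuation has also been applied to Carleman hierarchies [14]. The weighted contraction argument resembles those for the abstract Cauchy–Kovalevskaya theorem [15]. Appendix B adapts an induction of Dobrushin and Shlosman [16].

Section II introduces the truncation and states the convergence theorems. Section III applies them to hard rods and hard spheres, and Sec. IV concludes. The appendices contain the two main estimates.

## II. FRG and hierarchy of equations

Consider a homogeneous fluid of density $\rho$ in $d$ dimensions. Its radial pair potential $v_\lambda$ evolves from $v_0=0$ to the potential of interest $v_1$. We write $f_\lambda=e^{-\beta v_\lambda}-1$, and a dot denotes $\partial_\lambda$. The hard-core diameter $\sigma_\lambda$ is nondecreasing, with $\sigma_0=0$. The path consists of finitely many stages of two kinds:

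- **(a)** A pure hard core grows at bounded speed, so that $\dot f=-\dot\sigma\,\delta(|r|-\sigma_\lambda)$.
- **(b)** The core is fixed, possibly at zero, and $f_\lambda(r)$ is Lipschitz in $\lambda$, with $|\dot f|$ bounded by an integrable function of $r$.

In both cases $\dot f$ is a measure of bounded total mass that vanishes inside the core.

A configuration $X$, meaning a set of points, is *allowed* if all its mutual distances are at least $\sigma_\lambda$. Define

$$
W_T(X)=\prod_{t\in T}\prod_{x\in X}[1+f_\lambda(t-x)],\qquad W_r=W_{\{r\}}. \tag{1}
$$

We assume that, for all $\lambda$, all $r$ and all allowed $X$,

$$
W_r(X)\le K,\qquad |f_\lambda(r)|\le K'(1+|r|)^{-d-\epsilon_0}, \tag{2}
$$

with constants $K\ge1$, $K'$ and $\epsilon_0>0$. Given the second bound, the first holds for repulsive potentials. It also holds when a bounded tail is switched on after the core has been grown.

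### A. Flow equation

Let $z_\lambda$ be the activity that gives the density $\rho$, and let $\psi_\lambda=\ln(z_\lambda/\rho)=\beta\mu^{\rm ex}_\lambda$. The cavity distribution function of $|X|$ points is

$$
y_\lambda(X)=e^{|X|\psi_\lambda}\langle W_X(\eta)\rangle_\lambda, \tag{3}
$$

where $\eta$ is the equilibrium configuration. Thus $y(\emptyset)=y(\{r\})=1$. The pair distribution function is $g=(1+f)y^{(2)}$, with $y^{(2)}(r)=y(\{0,r\})$, and the structure factor is $S(k)=1+\rho\int_r e^{ik\cdot r}[g(r)-1]$.

The flow equations of Ref. [6] read

$$
\frac{\beta\dot F^{\rm ex}}{N}=-\frac\rho2\int_r\dot f(r)\,y^{(2)}(r), \tag{4}
$$

$$
\begin{aligned}
\dot y(X)={}&\dot\psi\Big\{|X|y(X)+\rho\int_r\big[W_r(X)y(X\cup r)-y(\{r\})y(X)\big]\Big\}\\
&+\rho\int_r\dot W_r(X)\,y(X\cup r)\\
&+\frac{\rho^2}{2}\int_{r,r'}\dot f(r-r')\big[W_T(X)y(X\cup T)-y(T)y(X)\big].
\end{aligned} \tag{5}
$$

Here $T=\{r,r'\}$ and $\dot W_r(X)=\sum_{x\in X}\dot f(r-x)W_r(X\setminus x)$. Derivatives are understood in integrated form, and the initial condition is $y_0=1$.

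If $X$ is allowed, only allowed configurations contribute to the right-hand side of Eq. (5). Moreover, a configuration allowed at $\lambda$ was allowed at all earlier times. We therefore restrict all functions to allowed configurations.

### B. Connected cavity functions

Fix a length $a>0$, and call two sets *separated* if their distance is at least $a$. The empty set is separated from every set. Define the commutative and associative product

$$
(u\star w)(X)=\sum_{\substack{X=X_1\sqcup X_2\\ X_1,X_2\ \text{separated}}}u(X_1)w(X_2). \tag{6}
$$

The connected cavity function $\kappa$ is defined by $\kappa(\emptyset)=0$ and

$$
y=\exp_\star\kappa. \tag{7}
$$

Explicitly, $y(X)$ is the sum of $\prod_i\kappa(X_i)$ over all partitions of $X$ into mutually separated parts. For example, $y^{(2)}(r)=\kappa(\{0,r\})+\mathbf 1[|r|\ge a]$. Initially, $\kappa_0(X)=1$ if $X$ cannot be split into separated nonempty parts, and $\kappa_0(X)=0$ otherwise.

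Once $\sigma_\lambda\ge a$, $\kappa$ is the usual Ursell function of $y$. At earlier times, keeping nearby points together avoids the factorial growth of cumulants at coalescing points.

For $X\ne\emptyset$, Eq. (5) is equivalent to

$$
\dot\kappa=\mathcal F(\kappa):=\mathcal V+\dot\psi\,\mathcal A,\qquad
\dot\psi=-\frac{\mathcal V(\{0\})}{\mathcal A(\{0\})}, \tag{8}
$$

where

$$
\mathcal A(X)=|X|\kappa(X)+\rho\int_rG_r(X),\qquad
\mathcal V=\rho\int_rH_r+\frac{\rho^2}{2}\int_{r,r'}\dot f(r-r')\,G_{\{r,r'\}}, \tag{9}
$$

$$
\begin{aligned}
G_T&=(W_T\kappa_T)\star E_T,\qquad E_T=\exp_\star[(W_T\chi_T-1)\kappa],\\
H_r&=\big[\dot W_r\kappa_r+(W_r\kappa_r)\star(\dot W_r\chi_r\kappa)\big]\star E_r .
\end{aligned} \tag{10}
$$

Products without a star are pointwise. The function $\chi_T(X)$ equals one if $X$ and $T$ are separated, and zero otherwise. Finally,

$$
\kappa_r(X)=\kappa(X\cup r),\qquad
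\kappa_{\{r,r'\}}=\kappa(\,\cdot\cup\{r,r'\})+\chi_r(\{r'\})\,(\chi_{r'}\kappa_r)\star(\chi_r\kappa_{r'}).
$$

To derive these equations, take a separated partition of $X\cup T$ and collect the parts that meet $T$. This gives $y(\,\cdot\cup T)=\kappa_T\star(\chi_Ty)$. Both $W_T$ and $\chi_T$ are products over the points of $X$, so multiplication by them distributes over $\star$. Hence

$$
W_T\,y(\,\cdot\cup T)=(W_T\kappa_T)\star\exp_\star(W_T\chi_T\kappa)=y\star G_T .
$$

The Leibniz rule for $\dot W_r$ likewise gives $\dot W_r\,y(\,\cdot\cup r)=y\star H_r$. We also have $\dot y=y\star\dot\kappa$, and multiplication by $|X|$ obeys the Leibniz rule. Now multiply Eq. (5) by the $\star$-inverse of $y$. The subtracted terms become multiples of the unit, which vanishes for $X\ne\emptyset$, and Eq. (9) results. The condition $\kappa(\{0\})=1$ fixes $\dot\psi$. Its denominator is $\mathcal A(\{0\})=S(0)$.

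### C. Truncation

Choose $M\ge2$ and $\alpha>0$, and define the running order

$$
m(\lambda)=Me^{\alpha(1-\lambda)}. \tag{11}
$$

The truncated flow is

$$
\tilde\kappa_\lambda(X)=
\begin{cases}
\displaystyle\kappa_0(X)+\int_0^\lambda\mathcal F(\tilde\kappa_{\lambda'})(X)\,d\lambda', & |X|\le m(\lambda),\\[2mm]
\kappa^{\rm cl}_\lambda(X), & |X|>m(\lambda).
\end{cases} \tag{12}
$$

The basic choice is $\kappa^{\rm cl}=0$. In words, one integrates Eq. (5) for the orders up to $m(\lambda)$ and supplies the next two orders through Eq. (7). An equation is dropped when $m(\lambda)$ passes its order. Equations (4) and (8) then give $\tilde F^{\rm ex}$ and $\tilde\psi$, both starting from zero.

The only inputs are the potential and the ideal-gas initial condition. The scheme of Ref. [6] corresponds to the limiting choice $M=2$, $\alpha=0$, with $\kappa^{\rm cl}$ taken from KSA.

### D. Convergence

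To measure errors, divide space into cubic *cells* $Q$ of diameter less than $a$. The grid is used only in the estimates. The *pattern* $\mathbf n=(n_Q)$ of a configuration lists its occupation numbers, and $|\mathbf n|=\sum_Qn_Q$. Let $w_{\mathbf n}$ be the supremum of $|w(X)|$ over allowed $X$ with pattern $\mathbf n$. For translation-invariant $w$ and $\theta>0$, set

$$
\|w\|_\theta=\sum_{\mathbf n\ne0}\frac{n_0}{|\mathbf n|}\theta^{|\mathbf n|}w_{\mathbf n},\qquad
\|w\|'_\theta=\sum_{\mathbf n}n_0\,\theta^{|\mathbf n|}w_{\mathbf n}, \tag{13}
$$

where $n_0$ refers to the cell $Q_0$ containing the origin. The first norm counts each pattern once up to lattice translation. If $w$ vanishes for $|X|>m$, then $\|w\|'_\theta\le m\|w\|_\theta$.

**Cluster condition (C).** The equilibrium functions along the path are translation invariant and obey Eqs. (4) and (5). There are constants $\theta_0,D,s_0>0$ such that

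$$
\|\kappa_\lambda\|'_{\theta_0}\le D,\qquad S_\lambda(0)\ge s_0\qquad(0\le\lambda\le1). \tag{14}
$$

Since $\theta_0$ may be arbitrarily small, (C) is not a weak-coupling condition. It says that the connected functions are summable in space and grow at most exponentially with their order.

**Theorem 1.** *Assume (C). Let $\kappa^{\rm cl}$ be zero, or any translation-invariant measurable function with $\|\kappa^{\rm cl}_\lambda\|'_{\theta_0}\le D$. There are constants $\alpha_0$, $M_0$ and $c$, independent of $M$ and $\alpha$, with the following property. For all $\alpha\ge\alpha_0$ and $M\ge M_0$, Eq. (12) has a solution on $[0,1]$, and at $\lambda=1$*

$$
\frac{\beta|\tilde F^{\rm ex}-F^{\rm ex}|}{N}+\beta|\tilde\mu^{\rm ex}-\mu^{\rm ex}|
+\sup_r|\tilde g-g|+\int_r|\tilde g-g|+\sup_k|\tilde S-S|\le c\,e^{-M}. \tag{15}
$$

*The solution is unique among translation-invariant ones with bounded $\|\tilde\kappa_\lambda\|'_{\theta_0/e}$ and with $\tilde S_\lambda(0)$ bounded below by a positive number.*

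*Proof.* Take $\theta=\theta_0/e$ in all norms. Appendix A shows that $\mathcal A$ and $\mathcal V$ are bounded and Lipschitz as maps from bounded sets of $\|\cdot\|'$ into $\|\cdot\|$, uniformly in $\lambda$. Since $|w(\{0\})|\le\|w\|/\theta$, there is a constant $C$ such that

$$
\|\mathcal F(\kappa_1)-\mathcal F(\kappa_2)\|+|\dot\psi(\kappa_1)-\dot\psi(\kappa_2)|\le C\|\kappa_1-\kappa_2\|' \tag{16}
$$

whenever $\|\kappa_i\|'\le2D$ and $\mathcal A(\kappa_i)(\{0\})\ge s_0/2$ for $i=1,2$. We set $\alpha_0=3C$.

Let $\Pi_\lambda$ keep the orders $|X|\le m(\lambda)$, and write

$$
\tilde\kappa=\kappa+u+(1-\Pi)(\kappa^{\rm cl}-\kappa),\qquad u=\Pi u .
$$

Consider the complete metric space of measurable translation-invariant $u$ satisfying

$$
\sup_\lambda e^{m(\lambda)}\|u_\lambda\|\le D. \tag{17}
$$

The discarded orders contribute at most $2De^{-m}$ to $\|\tilde\kappa-\kappa\|'$, because $\theta/\theta_0=1/e$. Hence

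$$
\|\tilde\kappa-\kappa\|'\le(m+2)De^{-m}\le3Dme^{-m}\le3DMe^{-M}. \tag{18}
$$

For large $M_0$, Eq. (18) and the Lipschitz bound on $\mathcal A$ place every such $\tilde\kappa$ in the domain of Eq. (16).

Equation (12) is the fixed-point equation for

$$
(\mathcal Tu)_\lambda=\Pi_\lambda\int_0^\lambda[\mathcal F(\tilde\kappa_{\lambda'})-\mathcal F(\kappa_{\lambda'})]\,d\lambda' .
$$

The essential point is that $\dot m=-\alpha m$, which gives

$$
\int_0^\lambda me^{-m}\,d\lambda'=\frac{e^{-m(\lambda)}-e^{-m(0)}}{\alpha}\le\frac{e^{-m(\lambda)}}{\alpha}. \tag{19}
$$

Equations (16), (18) and (19) yield $\|(\mathcal Tu)_\lambda\|\le(3C/\alpha)De^{-m(\lambda)}$, so $\mathcal T$ preserves Eq. (17). For two trial functions, $\|u_1-u_2\|'\le m\|u_1-u_2\|$. The same calculation therefore shows that $\mathcal T$ contracts the weighted norm by the factor $C/\alpha\le1/3$. Thus a fixed point exists.

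Any two solutions in the stated class obey Eq. (16) with some constant $C'$. Grönwall's inequality with the constant $C'm(0)$ shows that they coincide.

The pair patterns in Eq. (13) bound both the supremum and the integral of $|\tilde y^{(2)}-y^{(2)}|$ over $|r|\ge\sigma_\lambda$ by a constant times $\|u_\lambda\|\le De^{-M}$. This proves the bounds for $g$ and $S$, and Eq. (4) gives the bound for $F^{\rm ex}$. Equations (16), (18) and (19) give $|\tilde\psi_1-\psi_1|\le De^{-M}$. ∎

At constant order, the same estimates would give only an error of order $e^{(C-1)M}$, which is useless when $C\ge1$. The running order removes this restriction.

The constant $C$ need not be known. The choice $\alpha=\ln M$, that is, $m(\lambda)=M^{2-\lambda}$, satisfies the theorem for all large $M$. A solution obtained with a state-dependent closure such as KSA also obeys Eq. (15), provided that it lies in the uniqueness class and the values it supplies satisfy the bound on $\kappa^{\rm cl}$.

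The pressure $\beta\tilde P/\rho=1+\tilde\psi-\beta\tilde F^{\rm ex}/N$ inherits the error in Eq. (15). Thus the free energy, chemical potential, pressure and compressibility all approach the same exact equation of state. Two paths that satisfy (C) and end in the same state give results differing by $O(e^{-M})$.

### E. Cluster condition from spatial mixing

Condition (C) involves all orders. For finite-range potentials it follows from a standard property of boundary influences.

Suppose $f_\lambda(r)=0$ for $|r|\ge b$. Divide space into cubic *blocks* of side $b$, each a union of cells. Distances between blocks are measured in block units with the maximum norm. For a finite union $\Lambda$ of blocks, let $\mathbb P^\omega_\Lambda$ be the Gibbs measure with the allowed outside configuration $\omega$.

**Mixing condition (M).** There is a continuous activity $z_\lambda>0$ giving the density $\rho$, and there are constants $A,\gamma,\delta_0>0$ with the following property. For all $\lambda$, all positive $z$ with $|z-z_\lambda|\le\delta_0$, all $\Lambda$, and all $\omega,\omega'$ differing only in one block $x$,

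$$
\|\mathbb P_\Lambda^\omega-\mathbb P_\Lambda^{\omega'}\|_\Delta\le A|\Delta|e^{-\gamma\,{\rm dist}(x,\Delta)}. \tag{20}
$$

The left-hand side is the total variation distance of the marginals on any union $\Delta\subset\Lambda$ of $|\Delta|$ blocks.

**Theorem 2.** *Condition (M) implies condition (C), and hence the conclusions of Theorem 1.*

The proof is in Appendix B. Only states near the path enter (M). Nothing is assumed about the final potential at lower densities.

## III. Demonstration for hard rods and hard spheres

### A. Results for hard rods with a tail

Consider rods of diameter $\sigma$ with any bounded tail on $\sigma\le|r|<b$. As in Ref. [6], we grow the core as $\sigma_\lambda=2\lambda\sigma$ for $\lambda\le1/2$ and then multiply the tail by $2\lambda-1$. This class contains the models tested there. It also allows interactions beyond nearest neighbors.

**Corollary 1.** *For these models, Eq. (15) holds at every positive temperature and every density $0<\rho<1/\sigma$.*

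*Proof.* By Eq. (2), the partition function of one block is at most $e^{zKb}$. The block is therefore empty with conditional probability at least $p=e^{-zKb}$.

On each side of $x$, the consecutive blocks of $\Lambda$ form a Markov chain. After the first block, its transition probabilities do not depend on the configuration in $x$, and each gives weight at least $p$ to the empty block. Two such chains can be coupled so that they have failed to merge after $k$ steps with probability at most $(1-p)^k$. The two sides are independent, and the other components of $\Lambda$ are unaffected. This proves Eq. (20), uniformly in $\lambda$ and for bounded $z$.

Part 1 of Appendix B now shows that the density is continuous in $(\lambda,z)$ and strictly increasing in $z$. It is at most $Kz$. It remains to show that it exceeds $\rho$ at some finite activity, uniformly in $\lambda$.

Choose $\rho<\rho'<1/\sigma$, and place one particle near each site of a lattice of spacing $1/\rho'$. This gives $\beta P\ge\rho'\ln z-c'$, with $c'$ independent of $\lambda$. At $z=1$ we have $\beta P\le K$. By convexity in $\ln z$, the density at $z>1$ is at least $\rho'-(c'+K)/\ln z$. A continuous $z_\lambda$ therefore exists, and (M) holds. ∎

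### B. Results for hard spheres

We use the following theorem of Göbel *et al.* [11], which extends a result of Michelen and Perkins [10]. For hard spheres, let $z_{\rm spec}=1/\max_k\hat f(k)$, where $\hat f$ is the Fourier transform of $f$, and fix $z_*<z_{\rm spec}$. Take any two activity profiles bounded by $z_*$ in a bounded region. Their Gibbs measures differ on a subregion $\Delta$ by at most $A_1{\rm Vol}(\Delta)e^{-\gamma_1R}$ in total variation. Here $R$ is the distance from $\Delta$ to the set where the profiles differ, and $A_1,\gamma_1>0$ do not depend on the regions or the profiles.

Let $\rho_{\rm spec}$ be the supremum of the densities reached for $z<z_{\rm spec}$.

**Corollary 2.** *For hard spheres in any dimension, with $\sigma_\lambda=\lambda\sigma$, Eq. (15) holds for every $0<\rho<\rho_{\rm spec}$.*

*Proof.* Rescaling maps the system at $(\lambda,z)$ to the system at $(1,\lambda^dz)$. Since the density is continuous and strictly increasing in the activity, $z_\lambda$ exists and is continuous for $\lambda>0$, with $\lambda^dz_\lambda\le z_1<z_{\rm spec}$.

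Let $V_\sigma$ be the volume of a ball of radius $\sigma$. The ratio $\rho/z_\lambda$ is the probability that a ball of radius $\lambda\sigma$ contains no center, so

$$
1-\rho\lambda^dV_\sigma\le\rho/z_\lambda\le1. \tag{21}
$$

Thus $z_\lambda$ is also continuous at $\lambda=0$.

Take $b=\sigma$ and $z_1+\delta_0<z_{\rm spec}$. A boundary condition only lowers the activity within distance $\sigma$ of its points. The quoted theorem gives the bound $A_1\lambda^{-d}{\rm Vol}(\Delta)e^{-\gamma_1R/\lambda}$. For $R\ge\sigma$, this is at most a constant times ${\rm Vol}(\Delta)e^{-\gamma_1R/2}$, uniformly in $\lambda$. Smaller distances are absorbed in $A$, so (M) holds. ∎

Reference [11] gives $z_{\rm spec}V_\sigma\approx7.56$ for $d=2$ and $11.60$ for $d=3$. By contrast, the Mayer series cannot converge for $zV_\sigma>1$. In three dimensions, Eq. (21) shows that the corollary covers at least all packing fractions up to $0.115$. In large dimension it covers packing fractions up to $c''d\,2^{-d}$ for any fixed $c''<\ln(2/\sqrt3)$, by the density bound quoted in Ref. [11].

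### C. Comparison with KSA

The second-order KSA flow of Ref. [6] has a nonzero error even for pure hard rods. As a power series in $\rho$, its contact value satisfies

$$
y^{(2)}_{\rm KSA}(\sigma)-y^{(2)}(\sigma)=\frac{13}{72}(\rho\sigma)^3+O(\rho^4). \tag{22}
$$

To derive this, use the current diameter $s$ as the flow parameter. On allowed configurations, the exact $y$ is the product of $y^{(2)}$ over adjacent points [17]. KSA adds a factor $y^{(2)}(r)$ for each nonadjacent pair, for which $r\ge2s$. Expanding the exact pair function [17] in that range gives

$$
y^{(2)}(r)=1-\tfrac12\rho^2(3s-r)_+^2+O(\rho^3),\qquad (x)_+=\max(x,0).
$$

In Eq. (5) for two points, the resulting error enters at order $\rho^3$ only through the term with $\dot W_r$. The integrated particle touches one of the two points, either outside the pair or, if $r\ge2s$, between them. Each case occurs twice, so

$$
\partial_s\big[y^{(2)}_{\rm KSA}(r)-y^{(2)}(r)\big]=\rho^3\big\{(2s-r)_+^2+\mathbf 1[r\ge2s](3s-r)_+^2\big\}+O(\rho^4).
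$$

Integration over $0\le s\le\sigma$ at $r=\sigma$ gives $1/6+1/72=13/72$. The sign agrees with the overestimate of the first peak reported in Ref. [6]. The error of Eq. (12), in contrast, tends to zero as $M$ increases at every density below close packing.

## IV. Conclusion

We have turned the reference-free FRG hierarchy into a convergent approximation scheme. Truncating the connected cavity functions at a running order gives a flow that exists up to the full interaction and has an exponentially small error. The bound includes the chemical potential and the small-$k$ structure factor, where KSA showed anomalies. It holds in every dimension along any strongly mixing path of the stated class, and at all densities for the one-dimensional models.

The result has limits. We have not optimized the constants, and the initial order $Me^\alpha$ may be large. We report no numerical calculation and do not claim better accuracy than KSA at equal cost. We have not decided whether a truncation at constant order converges.

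Theorem 1 admits power-law tails outside a hard core, but we have verified (C) only for finite-range potentials. A Lennard-Jones potential without a hard core lies outside Eq. (2). Paths through a critical point are excluded by (C). In two or more dimensions, applying Theorem 2 to dense liquids requires mixing estimates beyond those used here.

## Appendix A: Derivation of Eq. (16)

For a function that need not be translation invariant, define the local norm

$$
|w|_\theta=\sum_{\mathbf n}\theta^{|\mathbf n|}w_{\mathbf n},
$$

including the empty pattern. If $w$ depends on points $r,r'$ in specified cells, the supremum in $w_{\mathbf n}$ is also taken over these points. We use two properties.

First, a separated splitting never divides a cell. It is therefore determined by $X$ and the patterns of its parts, which gives

$$
|u\star w|_\theta\le|u|_\theta|w|_\theta. \tag{A1}
$$

Second, suppose $w=\sum_Qw^Q$, where $w^Q$ is the translate of $w^{Q_0}$ to the cell $Q$. Summing over patterns modulo translation gives

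$$
\|w\|_\theta\le|w^{Q_0}|_\theta. \tag{A2}
$$

It thus suffices to bound the integrals in Eq. (9) with $r$ restricted to $Q_0$.

Put $h=\|\kappa\|'_\theta$. By translation invariance, $h=\sum_{\mathbf n}n_Q\theta^{|\mathbf n|}\kappa_{\mathbf n}$ for every cell $Q$. Below, $c$ denotes constants independent of $\kappa$ and $\lambda$.

Adding the points of $T$ to a configuration shifts its pattern to one that occupies the cell of $r$. The factor $W_T$ is at most $K^{|T|}$. For allowed $T$, it vanishes unless the enlarged configuration is allowed. Hence

$$
|W_r\kappa_r|_\theta\le\frac{Kh}{\theta},\qquad
|W_{\{r,r'\}}\kappa_{\{r,r'\}}|_\theta\le\frac{K^2(h+h^2)}{\theta^2}. \tag{A3}
$$

Telescoping the product $W_T\chi_T$ gives, for $|T|\le2$,

$$
|W_T(X)\chi_T(X)-1|\le K^2\sum_{t\in T}\sum_{x\in X}\big(|f(x-t)|+\mathbf 1[|x-t|<a]\big).
$$

By Eq. (2), the suprema of the summand over the cell of $x$ are summable. Together with Eq. (A1), this gives

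$$
|(W_T\chi_T-1)\kappa|_\theta\le ch,\qquad |E_T|_\theta\le e^{ch}. \tag{A4}
$$

Let $\nu_Q$ be the mass of $|\dot f|$ on the difference set $Q-Q_0$. These sets overlap boundedly, so $\sum_Q\nu_Q\le c$. For a configuration with pattern $\mathbf n$,

$$
\int_{r\in Q_0}|\dot W_r(X)|\le K\sum_Q\nu_Qn_Q. \tag{A5}
$$

In each term of $H_r$, bound the other factors by their suprema over $r\in Q_0$, and then integrate $\dot W_r$ using Eq. (A5). This order of operations also handles the delta function of stage (a). The factor $n_Q$ is exactly the one present in $h$, so $\dot W_r\kappa_r$ and $\dot W_r\chi_r\kappa$ each contribute at most $ch$.

In the last term of $\mathcal V$, the integral of $|\dot f(r-r')|$ over $r\in Q_0$ and $r'\in Q$ is at most ${\rm Vol}(Q_0)\nu_Q$. The term $|X|\kappa$ has norm $h$. Collecting the bounds,

$$
\|\mathcal A\|_\theta+\|\mathcal V\|_\theta\le c(h+h^2)e^{ch}. \tag{A6}
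$$

Expanding $E_T$ expresses $\mathcal A$ and $\mathcal V$ as series of multilinear forms in $\kappa$. The estimates above hold with a separate factor $h$ for each argument. Replacing the arguments one at a time shows that the Lipschitz constant on $\|\kappa\|'_\theta\le h$ is at most the derivative of the right-hand side of Eq. (A6). Equation (16) follows because the denominator in Eq. (8) is bounded below.

## Appendix B: Derivation of Eq. (14) from Eq. (20)

### 1. Infinite-volume flow

Any two allowed boundary conditions are connected by emptying and refilling blocks one at a time. Equation (20) therefore implies that bounded local observables have infinite-volume limits independent of the boundary condition. The Gibbs state is unique and hence translation invariant. Conditioning on the blocks that support one observable shows that covariances of bounded local observables decay exponentially, uniformly in the volume.

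In a finite box, put $Y(X)=z^{|X|}\langle W_X(\eta)\rangle$. Differentiating along any Lipschitz curve $(\lambda,z)$ gives Eq. (5) with $y\to Y$, $\rho\to1$ and $\psi\to\ln z$, the integrals being restricted to the box. Far from $X$, the square brackets are covariances of bounded local observables. Dominated convergence then gives the integrated equation in infinite volume. Taking $|X|=1$ shows that the density is locally Lipschitz in $(\lambda,z)$, with $\partial\ln\rho/\partial\ln z=S(0)$.

A lower bound on $S(0)$ follows from Ginibre's inequality [18], which we derive in the form needed. Let $U=|\eta|-z\int_{r\in\Lambda}W_r(\eta)$. Inserting one particle in the partition sum gives

$$
\langle UO\rangle=z\int_{r\in\Lambda}\big\langle W_r(\eta)[O(\eta\cup r)-O(\eta)]\big\rangle .
$$

Taking $O=1$, $O=|\eta|$ and $O=U$ yields

$$
\langle U\rangle=0,\qquad \langle U|\eta|\rangle=\langle|\eta|\rangle,\qquad
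\langle U^2\rangle\le\langle|\eta|\rangle\Big(1+zK\int_r|f|\Big).
$$

By the Cauchy–Schwarz inequality and the decay of covariances,

$$
S(0)=\lim_\Lambda\frac{{\rm Var}\,|\eta|}{\langle|\eta|\rangle}\ge\frac1{1+zK\int_r|f|}. \tag{B1}
$$

This proves the second bound in Eq. (14). It also shows that $z_\lambda$ is Lipschitz, so Eq. (5) holds along the path. Equation (4) follows by taking the same limit of the derivative of the grand potential per volume.

### 2. Cumulants between cells

Let $\circ$ be the product in Eq. (6), with "separated" replaced by "occupying no common cell." It obeys Eq. (A1). Define $\zeta$ by $y=\exp_\circ\zeta$ and $\zeta(\emptyset)=0$. We show that for every $\epsilon>0$ there is $\vartheta>0$ such that, uniformly in $\lambda$ and $Q$,

$$
\sum_{\mathbf n:\,n_Q>0}\vartheta^{|\mathbf n|}\zeta_{\mathbf n}\le2\epsilon. \tag{B2}
$$

In this part, products, inverses and exponentials refer to $\circ$, and the norm is $|\cdot|_\vartheta$.

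For a block $j$, let $\Phi_j(X)=e^{|X|\psi}W_X(\eta\cup\omega)$ if $X$ is nonempty and lies in a single cell of $j$, and let $\Phi_j(X)=0$ otherwise. It depends only on the particles in blocks within distance one of $j$. By Eq. (2), $|\Phi_j|_\vartheta\le t$, where $t\to0$ uniformly as $\vartheta\to0$. For a finite set $J$ of blocks, define

$$
Z(\Lambda,\omega,J)=\Big\langle\exp\sum_{j\in J}\Phi_j\Big\rangle^\omega_\Lambda .
$$

For $X$ inside $J$, $Z(X)$ tends to $y(X)$ as $\Lambda$ grows. The element $Z-1$ is nilpotent because $J$ has finitely many cells, so $Z^{-1}$ and $\ln Z$ exist.

We claim that for small $t$,

$$
|Z(\Lambda,\omega,J)\,Z(\Lambda,\omega',J')^{-1}-1|_\vartheta\le\epsilon \tag{B3}
$$

whenever $(\omega,J)$ and $(\omega',J')$ differ only at one block $x$.

To fix the constants, let $n$ be the number of blocks at distance $L-1$ or $L$ from $x$, and put $\delta=Ane^{-\gamma(L-1)}$. Choose $L\ge3$ so large that $n\delta\le1/16$. We may assume $\epsilon\le1/(8n)$. Then choose $t$ so small that

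$$
\tau:=\tfrac54\big(e^{(2L+1)^dt}-1\big)\le\epsilon/8 .
$$

We prove Eq. (B3) by induction on the number of blocks in $\Lambda$. Let $\Lambda'$ consist of the blocks of $\Lambda$ farther than $L$ from $x$. Let $J_{\rm out}$ consist of the blocks of $J$ at distance at least $L$ from $x$. This set is the same for $J'$. Put

$$
Z_0=Z(\Lambda',\omega,J_{\rm out}),\qquad
\Gamma(\eta)=Z(\Lambda',\omega\cup\eta,J_{\rm out})\,Z_0^{-1},
$$

where $\eta$ is the configuration in $\Lambda\setminus\Lambda'$. Conditioning on $\eta$ gives

$$
Z(\Lambda,\omega,J)Z_0^{-1}=\Big\langle\Gamma(\eta)\exp\sum_{j\in J\setminus J_{\rm out}}\Phi_j\Big\rangle^\omega_\Lambda. \tag{B4}
$$

Both $Z_0$ and $\Gamma$ are unchanged when $\omega$ is replaced by $\omega'$. The function $\Gamma$ depends on $\eta$ only through the blocks at distance $L-1$ or $L$ from $x$.

If $\Lambda'=\Lambda$, then $\Gamma=1$. This includes the initial case $\Lambda=\emptyset$. Otherwise, fill these blocks one at a time and apply the induction hypothesis to $\Lambda'$. In either case,

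$$
|\Gamma-1|_\vartheta\le(1+\epsilon)^n-1\le2n\epsilon\le\tfrac14 .
$$

Dropping the exponential in Eq. (B4) changes the result by at most $\tau$. By Eq. (20), the averages of $\Gamma$ for $\omega$ and $\omega'$ differ by at most $2\delta\cdot2n\epsilon$. The two versions of Eq. (B4) therefore differ by at most

$$
4n\delta\epsilon+2\tau\le\epsilon/2 .
$$

Each lies within $1/4+\tau\le1/2$ of the unit, so its inverse has norm at most two. This proves Eq. (B3).

Now let $j$ be the block containing $Q$, and take $J'=J\setminus\{j\}$ and $\omega=\omega'=\emptyset$. The difference $\ln Z(J)-\ln Z(J')$ equals $\ln Z(J)$ on configurations meeting $j$ and vanishes on all others. By Eq. (B3), its norm is at most $-\ln(1-\epsilon)\le2\epsilon$. Letting $\Lambda$ and $J$ grow and applying Fatou's lemma gives Eq. (B2).

### 3. Passage to the connected cavity functions

The function $y(X)$ is the sum of $\prod_i\zeta(X_i)$ over partitions that divide no cell. Link two parts if they are not separated. Grouping the parts into linked components and comparing with Eq. (7) shows that $\kappa(X)$ is the same sum restricted to partitions whose link graph is connected.

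Let $q$ bound the number of cells at distance less than $a$ from a given cell, and take $2\epsilon\le1/q$. Give each pattern the weight $(\vartheta/e)^{|\mathbf n|}\zeta_{\mathbf n}$. Consider rooted trees of patterns with disjoint supports, in which each child occupies a cell at distance less than $a$ from a cell of its parent. Let $\Sigma_k$ be the total weight of such trees of depth at most $k$ whose root occupies a prescribed cell, maximized over that cell.

Equation (B2) gives $\Sigma_0\le1/q$. A root $\mathbf n$ has at most $q|\mathbf n|$ neighboring cells, and each can be assigned to at most one child. Hence $\Sigma_k\le1/q$ implies

$$
\Sigma_{k+1}\le\sup_Q\sum_{\mathbf n:\,n_Q>0}(\vartheta/e)^{|\mathbf n|}\zeta_{\mathbf n}\,(1+\Sigma_k)^{q|\mathbf n|}\le2\epsilon\le1/q .
$$

Every connected partition has a spanning tree, so

$$
\sum_{\mathbf n:\,n_0>0}(\vartheta/e)^{|\mathbf n|}\kappa_{\mathbf n}\le1/q .
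$$

Since $n_0\le e^{|\mathbf n|}$, the first bound in Eq. (14) holds with $\theta_0=\vartheta/e^2$ and $D=1$. This completes the proof of Theorem 2. ∎
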